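\documentclass[a4paper,UKenglish,numberwithinsect,cleveref]{lipics-v2021}

\usepackage{amsmath,amssymb,mathtools}
\nolinenumbers

\theoremstyle{plain}
\newtheorem{mytheorem}{Theorem}[section]
\newtheorem{mylemma}[mytheorem]{Lemma}
\newtheorem{myproposition}[mytheorem]{Proposition}
\theoremstyle{definition}
\newtheorem{mydefinition}[mytheorem]{Definition}
\newtheorem{myremark}[mytheorem]{Remark}
\newtheorem{myexample}[mytheorem]{Example}

\def\mC{\mathcal{C}}
\def\mD{\mathcal{D}}
\def\mA{\mathcal{A}}
\def\mU{\mathcal{U}}
\def\id{\mathrm{id}}
\def\Ker{\mathrm{Ker}}
\def\Gr{\mathrm{Gr}}
\def\Sim{\mathrm{Sim}}
\newcommand{\ci}[3]{#1\perp #2\mid #3}

\title{Gluing systems\\ and the consequences of conditionals}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Gluing systems and the consequences of conditionals}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}

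\maketitle

\begin{abstract}
Much of categorical probability rests on the existence of conditionals. In Markov categories, and in their unnormalised relatives, the weakly Markov categories, this assumption yields the semigraphoid laws of conditional independence. For normalised morphisms it also yields the information flow axioms of causality and positivity.

This paper determines what else it yields. We show that a Markov category embeds into one with conditionals exactly when it acts faithfully on a family of \emph{gluing systems}, which are collections of joint laws with a conditionally independent amalgamation. From this representation we obtain a calculus of five rule schemes that proves precisely the implications between conditional independence statements valid in all weakly Markov categories with conditionals. The set of these implications is undecidable.

We also prove that no finite list of axioms captures the consequences of conditionals for information flow. The Markov categories which embed into one with conditionals are not finitely axiomatisable in first-order logic, and embeddability is undecidable already for causal categories specified by finitely many forbidden graphs.
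\end{abstract}

\section{Introduction}

A \emph{gs-monoidal category}~\cite{CG} describes processes whose inputs and outputs can be copied and discarded. It is a \emph{Markov category}~\cite{CJ,Fritz} when all processes are normalised. Fritz, Gadducci, Perrone and Trotta~\cite{FGPT} introduced \emph{weakly Markov categories}, where processes are normalised up to an invertible weight. They showed that conditional independence is well behaved there, and proposed to study information flow axioms in the same generality.

Both topics depend on \emph{conditionals}. In a Markov category with conditionals, independence obeys the semigraphoid laws and the $d$-separation criterion~\cite{CJ,Fritz,FK}. Conditionals also imply causality, which implies positivity~\cite{Dilations}. Causality and positivity are implications between equations, so they pass to subcategories, and they serve as substitutes where conditionals are missing. Two questions arise. What are \emph{all} the laws of conditional independence that follow from conditionals? And which axioms express \emph{all} that conditionals say about information flow, that is, when can conditionals be adjoined to a category?

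We address both questions by means of one construction. A \emph{gluing system} (Definition~\ref{defgluing}) consists of joint laws that can be marginalised and glued along common marginals. It comes with no kernels. We show that it nevertheless determines a Markov category with conditionals, and that every Markov category with conditionals embeds into a product of these (Theorem~\ref{representation}). Graphs, vector spaces and free probability all give examples.

For the first question, we prove that the semigraphoid laws become complete once one adds equality in law and the existence and uniqueness of conditionally independent copies (Theorem~\ref{completeness}). The resulting theory of independence is exactly that of the stationary independence relations of model theory, and it is undecidable (Theorem~\ref{undecidable}).

For the second question, the representation theorem gives a necessary and sufficient condition. Our main result (Theorem~\ref{mainthm}) shows that this condition cannot be replaced by finitely many axioms, or tested by an algorithm. However many universal consequences of conditionals one lists, as long as the list is finite, some Markov category satisfies them and violates another one. The situation resembles Mal'cev's theorem that no finite strengthening of cancellativity characterises the submonoids of groups~\cite{Malcev}.

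\paragraph*{Axioms for conditional independence}

The semigraphoid axioms were isolated by Pearl and Paz~\cite{PP}. Taking gluing as primitive is also an established idea. It appears in the conditional products of Dawid and Studen\'y~\cite{DS}, the gleaves of Flori and Fritz~\cite{FF}, the local independent products of Simpson~\cite{Simpson18} and the stationary independence relations of Tent and Ziegler~\cite{TZ}. Gluing systems are a variant of these notions. That conditionals give rise to such a structure is known~\cite{Fritz,Stein}; see also~\cite{Dagger}. The construction in the opposite direction is, to our knowledge, new.

The rules of our calculus are essentially those which Simpson proves sound in atomic sheaf logic~\cite{Simpson24}. The copy rule goes back to Zhang and Yeung~\cite{ZY}, and its effect on semigraphoids is studied in~\cite{BBS}. What we add is completeness for categories with conditionals.

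The implication problem is undecidable for database dependencies~\cite{Herrmann} and for finite random variables~\cite{Li,KY}. Each of those results concerns one particular semantics. We use the encoding of groups by Dowling geometries from~\cite{KY}, and prove it sound from conditionals alone. Finally, the categories in our main result are modelled on the interfaces for random graphs of~\cite{Graphons}, and the result parallels theorems of Monk~\cite{Monk} and of Hirsch and Hodkinson~\cite{HH} on relation algebras.

\paragraph*{Outline}

Section~\ref{secbackground} fixes notation for semigraphoids, weakly Markov categories and conditionals.

Section~\ref{secgluing} defines gluing systems, gives examples and proves the representation theorem.

Section~\ref{secindep} presents the calculus of conditional independence and proves completeness and undecidability.

Section~\ref{secembedding} treats the embedding problem, and Section~\ref{secfurther} lists what remains open.

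\section{Background}
\label{secbackground}

Juxtaposition denotes union of sets and concatenation of tuples. A tuple written where a set is expected stands for the set of its entries.

\begin{mydefinition}
A \textbf{semigraphoid} on a set is a relation $\ci UVW$ between finite subsets, not necessarily disjoint, such that
\begin{description}
\item[(S1)] $\ci UVW$ whenever $U\subseteq W$;
\item[(S2)] $\ci UVW$ implies $\ci VUW$;
\item[(S3)] $\ci U{VV'}W$ if and only if $\ci UVW$ and $\ci U{V'}{VW}$.
\end{description}
We omit $W$ when it is empty. We write $U\preceq W$ for $\ci UUW$, and say that $W$ \textbf{determines} $U$.
\end{mydefinition}

\begin{mylemma}\label{determined}
If $U\preceq W$, then $\ci UVW$ and $U\preceq VW$ for every $V$. If $\ci UVW$ and $U'\preceq UW$, then $\ci{UU'}VW$.
\end{mylemma}

\begin{proof}
From $\ci UUW$ and $\ci UV{UW}$ we get $\ci U{VU}W$, and (S3) splits this into the first two claims. For the last claim, apply (S3) to $\ci VUW$ and $\ci V{U'}{UW}$.
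\end{proof}

Given a set of \emph{sorts}, a \emph{context} is a finite set of \emph{variables}, each with a sort. A list $X$ of sorts is a context whose variables are its positions. A \emph{tuple of type $X$} in a context $N$ is a sort-preserving map $X\to N$, so repetitions are allowed.

\subsection{Weakly Markov categories and conditionals}

A gs-monoidal category is a symmetric monoidal category whose objects carry commutative comonoid structures $(\mathrm{copy}_X,\mathrm{del}_X)$ compatible with the tensor product. We take categories to be strict, and small relative to some universe. A \emph{gs-monoidal functor} is a strong symmetric monoidal functor preserving the comonoids, and an \emph{embedding} is a faithful one.

For $f$ and $g$ with a common domain put $f\cdot g=(f\otimes g)\circ\mathrm{copy}$. A morphism is \emph{discardable} if $\mathrm{del}\circ f=\mathrm{del}$. The category is \emph{Markov} if all morphisms are discardable, and \emph{weakly Markov} if each $\mC(X,I)$ is a group under this product. In the latter case every morphism is $m\cdot n$, with $m=\mathrm{del}\circ f$ invertible and $n$ discardable~\cite{FGPT}.

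Take the objects as sorts, and let $X_N$ be the tensor product of the sorts in a context $N$. A tuple $x$ in $N$ gives a \emph{structural} morphism $\pi_x\colon X_N\to X_x$, built from copying, discarding and symmetries. For $f\colon A\to X_N$ we write $f_x=\pi_x\circ f$. For $k\colon A\otimes X_x\to Y$ we write
\[
 f\ltimes_x k\colon A\to X_N\otimes Y
\]
for the morphism which runs $f$, keeps its outputs, and feeds copies of the input and of the outputs $x$ to $k$. The subscript is omitted when $x$ lists all outputs.

\begin{mydefinition}\label{defcond}
A weakly Markov category \textbf{has conditionals} if every $f\colon A\to X\otimes Y$ equals $f_X\ltimes k$ for some discardable $k$. For tuples $a,b,c$ in $N$, a morphism $f\colon A\to X_N$ \textbf{satisfies} $\ci abc$ if
\[
 f_{cab}=f_c\ltimes(h\cdot k)
\]
for some discardable $h\colon A\otimes X_c\to X_a$ and $k\colon A\otimes X_c\to X_b$.
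\end{mydefinition}

In Markov categories these are the usual notions~\cite{CJ,Fritz}. For empty $c$ we recover the conditional independence given $A$ of~\cite{FGPT}, by normalising the two factors.

We use the \emph{parametric category} $\mC_A$ of a Markov category~\cite{FGPR}. Its morphisms $X\to Y$ are the morphisms $A\otimes X\to Y$ of $\mC$, with the parameter $A$ shared in composites and tensor products. Conditionals in $\mC$ are conditionals in $\mC_A$, and ignoring the parameter is a gs-monoidal functor $\mC\to\mC_A$. The identity of $A$ is a state of $\mC_A$, the \emph{generic state}. Applying $f\colon A\to Y$ to it gives back $f$, now viewed as a state.

\begin{mylemma}\label{reduction}
The discardable morphisms of a weakly Markov category $\mC$ with conditionals form a Markov category $\mD$ with conditionals. Every $f\colon A\to X_N$ in $\mC$ satisfies the same independence statements as some state of $\mD_A$.
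\end{mylemma}

\begin{proof}
The first claim is immediate. For the second, write $f=m\cdot n$. The equation for independence in $f$ is the one for $n$ multiplied by the invertible effect $m$, and $n$ is a state of $\mD_A$.
\end{proof}

\begin{mydefinition}
A gs-monoidal category is \textbf{conditionable} if it embeds into a weakly Markov category with conditionals.
\end{mydefinition}

A gs-monoidal functor preserves discardability. By Lemma~\ref{reduction}, a conditionable Markov category therefore embeds into a \emph{Markov} category with conditionals.

\begin{myremark}\label{universal}
Consider the first-order language with sorts for objects and morphisms and with symbols for the strict gs-monoidal structure. Pulling back hom-sets along an embedding shows that a conditionable category is a substructure of a weakly Markov category with conditionals. By the method of diagrams~\cite{Hodges}, a gs-monoidal category is thus conditionable exactly when it satisfies every universal sentence that holds in all such categories. For Markov categories, causality and positivity are two of the universal consequences of conditionals.
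\end{myremark}

\section{Gluing systems and their kernels}
\label{secgluing}

In this section we isolate what conditionals say about states, and show that a category with conditionals can be built from this information alone.

\subsection{Main definitions}

\begin{mydefinition}\label{defgluing}
A \textbf{gluing system} $S$ over a set of sorts is a contravariant functor from contexts to sets, with a semigraphoid on $N$ for each $p\in S(N)$. We call $p$ a \textbf{law}, and write $p_x$ for its image along a tuple $x$. We require the following.
\begin{description}
\item[(G1)] There is exactly one law on the empty context.
\item[(G2)] $\ci UVW$ holds in $p_x$ if and only if $\ci{x(U)}{x(V)}{x(W)}$ holds in $p$.
\item[(G3)] Let $p\in S(N)$, let $x$ be a tuple of type $X$ in $N$, and let $q\in S(X\sqcup Y)$ satisfy $q_X=p_x$. Then there is a unique $r\in S(N\sqcup Y)$ with
\[
 r_N=p,\qquad r_{xY}=q,\qquad \ci YNx .
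\]
\end{description}
\end{mydefinition}

In particular, if $\ci abc$ holds in $p$, then $p_{abc}$ is determined by $p_{ac}$ and $p_{bc}$. When $q=p_{xa}$, we call the new variables in (G3) a \emph{copy of $a$ over $x$}.

The next statement is essentially contained in~\cite[Section~12]{Fritz} and~\cite{Stein}. We give the proof for our form of the axioms.

\begin{myproposition}\label{states}
The states of a Markov category $\mC$ with conditionals form a gluing system $S_\mC$.
\end{myproposition}

\begin{proof}
We first show that
\begin{equation}\label{locality}
 p\ltimes_x k\ \text{ depends on $k$ only through }\ p_x\ltimes k .
\end{equation}
Write $p_{xN}=p_x\ltimes h$. Then $p\ltimes_xk$ is a marginal of $(p_x\ltimes h)\ltimes_xk$, which is $(p_x\ltimes k)\ltimes_xh$ up to the order of outputs.

Writing $p_{cb}$ by means of a conditional given $c$, we see that $\ci abc$ is equivalent to
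\begin{equation}\label{onesided}
 p_{cba}=p_{cb}\ltimes_ck\quad\text{for some }k .
\end{equation}
Since $k$ can be composed with structural morphisms, this depends only on the sets of entries of $a,b,c$. Now (G1), (G2) and (S2) are clear, and (S1) is witnessed by a structural $k$.

A witness for $\ci a{bb'}c$ also witnesses $\ci abc$ and, ignoring $b$, the statement $\ci a{b'}{bc}$. Conversely, let $k$ and $k'$ witness these two statements. Then $p_{cb}\ltimes k'=p_{cba}=p_{cb}\ltimes_ck$, so by \eqref{locality} we may replace $k'$ by $k$. This proves (S3).

For (G3), write $q=p_x\ltimes k$ and take $r=p\ltimes_xk$. Every solution has this form by \eqref{onesided}, so it is unique by \eqref{locality}.
\end{proof}

\subsection{Examples of gluing systems}

The following examples have one sort.

\begin{myexample}\label{linear}
Fix a vector space $E$. A law on $N$ is an $N$-indexed family of linear maps from $E$ into a space spanned by their images, up to isomorphism. Identify a set of variables with the sum of their images, and let $\ci UVW$ mean $(U+W)\cap(V+W)=W$. The modular law gives (S3), and pushouts give (G3).
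\end{myexample}

\begin{myexample}\label{graphs}
For a finite set $\Sigma$, a \emph{$\Sigma$-graph} is a set of vertices with a binary edge relation for each label in $\Sigma$. In the system $\Gr$, a law on $N$ is a surjection from $N$ onto the vertices of a $\Sigma$-graph, up to isomorphism. Marginals are induced subgraphs. Let $\ci UVW$ mean that, after the vertices of $W$ are deleted, those of $U$ and $V$ are disjoint and have no edges between them. Gluing takes the union of two graphs along a common induced subgraph.
\end{myexample}

\begin{myexample}\label{orbits}
Let $\Gamma$ be a group and $B$ a set. In the system $S(\Gamma,B)$, a law on $N$ is a map
\[
 N\to B\sqcup(\mathbb N\times\Gamma),
\]
up to automorphisms of the free right $\Gamma$-set $\mathbb N\times\Gamma$. The elements of $B$ act as constants. Let $\ci UVW$ mean that every orbit $\{n\}\times\Gamma$ meeting both $U$ and $V$ meets $W$. In (G3), the law $q$ fixes the position of each new variable lying in $B$ or on an orbit of $x$. Independence forces the remaining orbits of $q$ to avoid $N$.
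\end{myexample}

\begin{myexample}\label{stationary}
Let a group $G$ act on a countable set $M$, and write $G_c$ for the pointwise stabiliser of a tuple. A \emph{stationary independence relation}~\cite{TZ} is a $G$-invariant semigraphoid on $M$ with the following property: for all tuples $a,b,c$, the tuples $a'\in G_c\,a$ with $\ci{a'}bc$ form exactly one orbit of $G_{bc}$. This says that $S(N)=M^N/G$ is a gluing system.
\end{myexample}

\begin{myexample}
Take as laws the joint distributions of finite families of self-adjoint elements in tracial von Neumann algebras. Let $\ci UVW$ mean that the algebras generated by $UW$ and $VW$ are free with amalgamation over the one generated by $W$~\cite{VDN}. Amalgamated free products give (G3). Axiom (S3) follows from the identity $M_1*_BM_3=(M_1*_BM_2)*_{M_2}M_3$ for $B\subseteq M_2\subseteq M_3$. By the theorem below, freeness with amalgamation is therefore conditional independence in a Markov category with conditionals.
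\end{myexample}

\subsection{The representation theorem}

\begin{mydefinition}
Let $X$ and $Y$ be lists of sorts of a gluing system $S$. A \textbf{kernel} $f\colon X\to Y$ is a function $f\colon S(X)\to S(XY)$ with $f(t)_X=t$ for all $t$.
\end{mydefinition}

No compatibility is required between the values at different laws. This freedom is what produces conditionals.

\begin{mytheorem}\label{representation}
\leavevmode
\begin{enumerate}
\item The kernels of a gluing system $S$ form a Markov category $\Ker(S)$ with conditionals. Its states are the laws of $S$, and they satisfy the same independence statements as in $S$.
\item A Markov category is conditionable if and only if it embeds into a product of categories of the form $\Ker(S)$.
\end{enumerate}
\end{mytheorem}

We first define the operations. Given a law $r$, tuples $x,y$ and a set of variables $W\supseteq x$, write
\[
 y\leftarrow_Wf(x)\qquad\text{if}\qquad r_{xy}=f(r_x)\ \text{ and }\ \ci yWx .
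\]
This persists when $W$ is shrunk to a subset containing $x$. By (G3), it determines $r_{Wy}$ from $r_W$. Also by (G3), every law on $N$ can be extended by variables $y\leftarrow_Nf(x)$, which we call \emph{running $f$ on $x$}. The following kernels are thus well defined:
\begin{align*}
 (g\circ f)(t)&=r_{xz}, &&\text{where } r_x=t,\quad y\leftarrow_xf(x),\quad z\leftarrow_{xy}g(y);\\
 (f\otimes f')(t)&=r_{xx'yy'}, &&\text{where } r_{xx'}=t,\quad y\leftarrow_{xx'}f(x),\quad y'\leftarrow_{xx'y}f'(x').
\end{align*}
A tuple $\sigma$ of type $Y$ in $X$ gives the structural kernel $\pi_\sigma(t)=t_{X\sigma}$.

\begin{mylemma}\label{running}
The following hold in every law, for tuples $x,x'$ in $W$.
\begin{enumerate}
\item If $y\leftarrow_Wf(x)$ and $z\leftarrow_{Wy}g(y)$, then $z\leftarrow_W(g\circ f)(x)$.
\item If $y\leftarrow_Wf(x)$ and $y'\leftarrow_{Wy}f'(x')$, then $yy'\leftarrow_W(f\otimes f')(xx')$.
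\item Under the hypotheses of item 2, also $y'\leftarrow_Wf'(x')$ and $y\leftarrow_{Wy'}f(x)$.
\item $x\circ\sigma\leftarrow_W\pi_\sigma(x)$.
\end{enumerate}
\end{mylemma}

\begin{proof}[Proof of Lemma~\ref{running}]
The equalities of laws follow from the definitions by shrinking $W$. Independence follows from (S1) in item 4 and from (S3) in the other items. In item 1 we have $\ci Wyx$ and $\ci Wz{xy}$, hence $\ci W{yz}x$. In item 2 we have $\ci Wy{xx'}$ and $\ci W{y'}{xx'y}$, hence $\ci W{yy'}{xx'}$. In item 3, the statement $\ci{y'}{Wy}{x'}$ splits into $\ci{y'}W{x'}$ and $\ci{y'}yW$. The latter combines with $\ci yWx$ to give $\ci y{Wy'}x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{representation}]
1. Two kernels $f,g$ are equal if every input law has an extension containing a tuple $y$ with both $y\leftarrow_xf(x)$ and $y\leftarrow_xg(x)$. We check the axioms in this way, using Lemma~\ref{running}.

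For associativity of composition, run three kernels in succession and apply item 1 with either bracketing. Associativity of the tensor product follows likewise from item 2, and the unit laws from item 4. For the interchange law, run $f,f',g,g'$ in this order. The final outputs are drawn by $(g\otimes g')\circ(f\otimes f')$. By item 3 the two middle steps can be exchanged, so they are also drawn by $(g\circ f)\otimes(g'\circ f')$.

By item 4, structural kernels compose and tensor as in the opposite of the category of contexts. That category is cartesian, so we obtain symmetries and comonoids satisfying all the equations among themselves. The symmetry is natural by item 3. The empty list is terminal by the definition of a kernel. Hence $\Ker(S)$ is a Markov category.

Given $f\colon A\to XY$, define $k\colon AX\to Y$ as follows. If $t=f_X(t_A)$, put $k(t)=f(t_A)$. Otherwise let $k(t)$ be the result of running $f_Y$ on the variables $A$ of $t$. In each law $f(s)$, with variables $a,x,y$, we have $x\leftarrow_af_X(a)$ and $y\leftarrow_{ax}k(ax)$. Thus $f=f_X\ltimes k$, and conditionals exist.

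States are laws by (G1). By the lemma, the state $p\ltimes_ck$ is the result of running $k$ on $c$. So \eqref{onesided} says that $a\leftarrow_{cb}k(c)$ for some $k$. There is always a kernel with $k(p_c)=p_{ca}$, since on the other laws we can glue in $p_a$ over the empty tuple. Hence \eqref{onesided} is equivalent to $\ci abc$ in $S$.

2. Products of Markov categories with conditionals have conditionals, which gives one direction. For the other, we may assume that $\mC$ is a Markov category with conditionals. Replace it by the equivalent category whose objects are lists of objects of $\mC$, and define
\[
 F\colon\mC\to\Ker(S_\mC),\qquad (Ff)(t)=t\ltimes f .
\]
By the proof of Proposition~\ref{states}, running $Ff$ on $x$ in $p$ gives $p\ltimes_xf$. Hence $F$ preserves composites, tensor products and structural morphisms.

Apply this to each parametric category. The composite $\mC\to\mC_A\to\Ker(S_{\mC_A})$ is injective on morphisms with domain $A$, as one sees by evaluating at the generic state. The product of these functors over all $A$ is faithful.
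\end{proof}

\begin{myexample}
Take compact Hausdorff spaces as sorts and Radon probability measures as laws, with the usual independence of Baire $\sigma$-algebras. In (G3), the positive bilinear form
\[
 (\varphi,\psi)\longmapsto\int\varphi\cdot(\mathbb E_q[\psi\mid X]\circ\pi_x)\,dp
\]
on continuous functions defines the required Radon measure on the product. Weakly continuous Markov kernels act on this system by $t\mapsto t\ltimes f$, and Dirac measures show that the action is faithful. So the Kleisli category of the Radon monad is conditionable.
\end{myexample}

\section{Conditional independence in the presence of conditionals}
\label{secindep}

An \emph{implication} consists of finitely many statements $\ci UVW$ as hypotheses and one as conclusion, over a finite set of variables. To derive implications we use auxiliary statements $a\equiv b$, for tuples of equal length, expressing equality in law.

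\begin{mydefinition}
A derivation in the \textbf{gluing calculus} starts from the given variables and hypotheses, and applies the following rules finitely many times.
\begin{description}
\item[(D1)] The semigraphoid rules (S1)--(S3).
\item[(D2)] $\equiv$ is reflexive, symmetric and transitive, and $a\equiv b$ gives $a\circ\sigma\equiv b\circ\sigma$ for every map $\sigma$ of index sets.
\item[(D3)] From $abc\equiv a'b'c'$ and $\ci abc$, infer $\ci{a'}{b'}{c'}$.
\item[(D4)] From $ac\equiv a'c'$, $bc\equiv b'c'$, $\ci abc$ and $\ci{a'}{b'}{c'}$, infer $abc\equiv a'b'c'$.
\item[(D5)] Given $c\equiv c'$ and a tuple $a$, introduce distinct new variables $a'$ with $ac\equiv a'c'$ and $\ci{a'}N{c'}$, where $N$ is the set of all earlier variables.
\end{description}
\end{mydefinition}

\begin{myexample}
Consider the hypotheses
\[
 \ci zxy,\qquad \ci zyx,\qquad \ci xyu,\qquad \ci xyv,\qquad u\perp v,
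\]
which come from the information inequalities of~\cite{MMRV}. No two of them can be combined by (S3). Introduce $z'$ with $z'xy\equiv zxy$ and $\ci{z'}{uv}{xy}$. Then $\ci{z'}{xuv}y$ and $\ci{z'}{yuv}x$. From $\ci xyu$ and $\ci x{z'}{yu}$ we get $\ci{z'}xu$, and then $\ci{z'}{xv}u$. Symmetrically $\ci{z'}{xu}v$, which with $u\perp v$ gives $z'\perp u$. Therefore $z'\perp x$, and (D3) yields $z\perp x$.
\end{myexample}

\subsection{Completeness}

\begin{mytheorem}\label{completeness}
The following conditions on an implication are equivalent:
\begin{enumerate}
\item it holds for all morphisms in all weakly Markov categories with conditionals;
\item it holds for all laws in all gluing systems;
\item it holds for all tuples under all stationary independence relations;
\item it is derivable in the gluing calculus.
\end{enumerate}
\end{mytheorem}

\begin{proof}
$1\Rightarrow2$ follows from Theorem~\ref{representation}, and $2\Rightarrow1$ from Lemma~\ref{reduction} and Proposition~\ref{states}. The implication $2\Rightarrow3$ is Example~\ref{stationary}.

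$4\Rightarrow2$: Start from a law $p$ satisfying the hypotheses. Read $a\equiv b$ as saying that $a$ and $b$ have the same type and $p_a=p_b$. Rules (D1)--(D4) are then valid, and at each use of (D5) we extend $p$ by (G3).

$3\Rightarrow4$: Starting from the hypotheses, carry out an infinite sequence of steps in which every rule instance that becomes applicable is applied infinitely often. This is possible because there are countably many instances. We obtain a countable set $M$ of variables, with relations $\perp$ and $\equiv$ closed under (D1)--(D4). Whenever $c\equiv c'$, for all $a$ and $b$ there is $a'$ with
\begin{equation}\label{extension}
 ac\equiv a'c'\qquad\text{and}\qquad\ci{a'}b{c'} .
\end{equation}
Every statement that holds in $M$ appears at a finite stage, and so is derivable.

Put $m\sim m'$ if $mw\equiv m'w$ for all tuples $w$. By (D2) and (D3), both relations descend to $M/{\sim}$. We claim that $mm'\equiv mm$ already implies $m\sim m'$. Indeed, (D3) turns $m\preceq m$ into $m'\preceq m$. Hence $\ci{m'}wm$ and $\ci mwm$, and (D4) gives $m'w\equiv mw$. Consequently, if $mm'\equiv nn'$ and $m\sim m'$, then $nn'\equiv mm\equiv nn$, so that $n\sim n'$.

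Thus $a\equiv b$ defines a partial bijection of $M/{\sim}$. Let $G$ be the group of permutations $g$ of $M/{\sim}$ with $ga\equiv a$ for all tuples $a$. By \eqref{extension} and a back-and-forth argument, its orbits on tuples are the classes of $\equiv$. Invariance of $\perp$ is (D3), existence of independent tuples is \eqref{extension}, and their uniqueness is (D4). So $\perp$ is a stationary independence relation. It satisfies the hypotheses, hence the conclusion, which is therefore derivable.
\end{proof}

\subsection{Undecidability}

\begin{mytheorem}\label{undecidable}
The set of implications valid in all weakly Markov categories with conditionals is recursively enumerable and undecidable.
\end{mytheorem}

Fix a finitely presented group $\Gamma$ with unsolvable word problem~\cite[Chapter~12]{Rotman}. Given a word, we can compute a finite semigroup presentation of $\Gamma$ with all relations of the form $hg=k$ for generators $g,h,k$, by adding generators for inverses and for prefixes of words. We arrange that one generator $g_0$ represents the given word, and that there is a generator $e$ with relations $eg=g$ and $ge=g$ for every generator $g$.

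Take variables $z_1,z_2,z_3$, and a variable $w^g_{ij}$ for each generator $g$ and all $i\ne j$. The hypotheses are as follows.
\begin{description}
\item[(H1)] The variables $z_i,z_j,w^g_{ij}$ are pairwise independent, and any two determine the third.
\item[(H2)] For each relation $hg=k$ and $\{i,j,l\}=\{1,2,3\}$, the variables $u=w^g_{ij}$, $v=w^h_{jl}$ and $w=w^k_{il}$ satisfy $u\perp v$, $z_i\perp uvw$ and $z_j\perp uvw$.
\end{description}

Suppose that a state of a Markov category with conditionals satisfies them. A \emph{coupling} from a state $P$ to a state $Q$ is a joint state with these marginals. Couplings are composed by gluing along the middle marginal and then discarding it. This is associative, since the composite of $P\ltimes f$ and $(f\circ P)\ltimes f'$ is $P\ltimes(f'\circ f)$.

Let $z_i'z_j'$ be a copy of $z_iz_j$ over $w^g_{ij}$, and let $R^g_{ij}$ be the law of $(z_iz_i',z_jz_j')$. By (H1) and (S3) we have $z_i\perp z_i'$ and $z_j\perp z_j'$. So $R^g_{ij}$ is a coupling from $P_i$ to $P_j$, where $P_i$ is the law of two independent copies of $z_i$.

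\begin{mylemma}\label{couplings}
For each relation $hg=k$ and $\{i,j,l\}=\{1,2,3\}$, we have $R^h_{jl}\circ R^g_{ij}=R^k_{il}$.
\end{mylemma}

\begin{proof}[Proof of Lemma~\ref{couplings}]
With $u,v,w$ as in (H2), let $z_1'z_2'z_3'$ be a copy of $z_1z_2z_3$ over $uvw$. We have $\ci{z_i}{vw}u$ and $z_j\preceq z_iu$, so $\ci{z_iz_j}{vw}u$ by Lemma~\ref{determined}. Together with $\ci{z_iz_j}{z_i'z_j'}{uvw}$, this gives $\ci{z_iz_j}{z_i'z_j'}u$. By uniqueness of gluing, $(z_iz_i',z_jz_j')$ has law $R^g_{ij}$. In the same way, $(z_jz_j',z_lz_l')$ has law $R^h_{jl}$ and $(z_iz_i',z_lz_l')$ has law $R^k_{il}$.

It remains to show $\ci{z_iz_i'}{z_lz_l'}{z_jz_j'}$. We have $z_j\perp z_j'uv$, $z_j'\perp uv$ and $u\perp v$, so (S3) gives $\ci uv{z_jz_j'}$. Since $z_i$ and $z_i'$ are determined by $uz_jz_j'$, while $z_l$ and $z_l'$ are determined by $vz_jz_j'$, Lemma~\ref{determined} concludes the proof.
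\end{proof}

\begin{proof}[Proof of Theorem~\ref{undecidable}]
Enumerability follows from Theorem~\ref{completeness}. For undecidability, we show that (H1) and (H2) imply $w^{g_0}_{13}\preceq w^e_{13}$ if and only if $g_0=e$ in $\Gamma$.

Suppose that $g_0\ne e$. In Example~\ref{linear}, let $E=\mathbb Q[\Gamma]$, and let $b_1,b_2,b_3$ be the standard basis of the $E$-module $E^3$. Take the subspaces
\[
 z_i=Eb_i,\qquad w^g_{ij}=E(b_j-gb_i).
\]
Then (H1) holds because $g$ is invertible. We have $b_l-hgb_i=(b_l-hb_j)+h(b_j-gb_i)$, so $w\subseteq u+v$. Both $z_i+u+v$ and $z_j+u+v$ are direct sums, so (H2) holds. However, $w^{g_0}_{13}\not\subseteq w^e_{13}$. By Theorem~\ref{completeness} the implication is not valid.

Suppose now that $g_0=e$. By Lemma~\ref{reduction} it suffices to consider a state as above. Put $\varphi(g)=R^e_{21}\circ R^g_{12}$. Lemma~\ref{couplings} gives
\[
 \varphi(g)=R^e_{31}\circ R^e_{23}\circ R^g_{12}=R^e_{31}\circ R^g_{13},
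\]
and, for each relation $hg=k$,
\[
 R^h_{13}\circ\varphi(g)=R^h_{23}\circ R^g_{12}=R^k_{13}.
\]
It follows that $\varphi(h)\circ\varphi(g)=\varphi(k)$. So $\varphi$ extends to a semigroup homomorphism on $\Gamma$, and $\varphi(g_0)=\varphi(e)$. Composing with $R^e_{13}$ gives $R^{g_0}_{13}=R^e_{13}$.

Write $z=z_1z_3$, $u=w^e_{13}$ and $w=w^{g_0}_{13}$. Let $z'w'$ be a copy of $zw$ over $u$, and let $z''$ be a copy of $z$ over $w$. We have just shown $zz'\equiv zz''$. Since $w\preceq z$, rule (D4) gives $zz'w\equiv zz''w$. Since $w'\preceq z'$, $w\preceq z''$ and $z'w'\equiv z''w$, it then gives $zz'ww'\equiv zz''ww$. Hence $ww'\equiv ww$, and so $w\preceq w'$. From $\ci{w'}wu$ and Lemma~\ref{determined} we obtain $\ci wwu$, as required.
\end{proof}

\section{The embedding problem}
\label{secembedding}

We now construct Markov categories in which one can generate single edges of a graph and inspect finite configurations. Conditionals would allow us to glue the edges into trees. Forbidding suitable graphs therefore obstructs their existence.

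\subsection{Markov categories of graphs}

Call a $\Sigma$-graph \emph{small} if it is one vertex without edges, or two vertices with exactly one edge, which joins them. A kernel $f$ of $\Gr$ is \textbf{simple} if, for every $t$, the graph of $f(t)$ is the disjoint union of the graph of $t$ and of small graphs. Running a simple kernel in any law only repeats vertices and adds small components. So the simple kernels form a Markov subcategory $\Sim$ of $\Ker(\Gr)$. We denote its generating object by $V$.

\begin{mydefinition}
Let $\mA$ be a class of finite $\Sigma$-graphs which contains the small graphs and is closed under isomorphisms, induced subgraphs and disjoint unions. The Markov category $\mC(\mA)$ is the quotient of $\Sim$ identifying kernels that agree on all laws whose graph lies in $\mA$.
\end{mydefinition}

These laws are closed under taking marginals and running simple kernels, so the identification respects composites and tensor products. All hom-sets of $\mC(\mA)$ are finite.

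\begin{myremark}\label{causal}
Every $\mC(\mA)$ is causal. Causality asks, for composable $f,g$ and morphisms $h_1,h_2$, that $(g\circ f)\ltimes h_1=(g\circ f)\ltimes h_2$ remain true when the output of $f$ is kept; here $h_1,h_2$ read only the output of $g$. The hypothesis says that $h_1$ and $h_2$ agree on the output law of $g\circ f$ for each input law in $\mA$. These are the only values used in the conclusion.
\end{myremark}

\subsection{Main result}

\begin{mytheorem}\label{mainthm}
\leavevmode
\begin{enumerate}
\item There are causal Markov categories $\mC_2,\mC_3,\dots$, none of them conditionable, such that each first-order sentence true in all conditionable Markov categories is true in $\mC_n$ for all large $n$. Hence conditionability is not finitely axiomatisable among Markov, weakly Markov or gs-monoidal categories.
\item It is undecidable whether $\mC(\mA)$ is conditionable, for $\mA$ given by finitely many forbidden connected induced subgraphs.
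\end{enumerate}
\end{mytheorem}

The proof uses one lemma that rules out embeddings and one that constructs them.

\begin{mylemma}\label{obstruction}
Suppose that some finite tree $T$, with directed and labelled edges, has no homomorphism to a graph in $\mA$. Then $\mC(\mA)$ is not conditionable.
\end{mylemma}

\begin{proof}[Proof of Lemma~\ref{obstruction}]
For $s\in\Sigma$, let $e_s\colon I\to V\otimes V$ be the law of a single edge labelled $s$. All marginals of these states on one variable are equal. Let $\tau_s\colon V^{\otimes4}\to V$ be the simple kernel which, on input $(u,v,a,b)$, returns $a$ if there is an $s$-edge from $u$ to $v$, and returns $b$ otherwise. Then
\begin{equation}\label{test}
 (\id\cdot\tau_s)\circ(e_s\otimes\id_{V\otimes V})=(\id\cdot\pi_a)\circ(e_s\otimes\id_{V\otimes V}).
\end{equation}
List the edges of $T$ as $(u_i,v_i)$, with labels $s_i$, for $1\le i\le m$. Let $\theta\colon V^{\otimes T}\otimes V\otimes V\to V$ be the composite returning $a_m$, where
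\[
 a_0=a,\qquad a_i=\tau_{s_i}(u_i,v_i,a_{i-1},b).
\]
On an input with graph in $\mA$ some test fails, and from then on the result is $b$. So $\theta=\pi_b$ in $\mC(\mA)$.

Let $F$ be a gs-monoidal functor from $\mC(\mA)$ to a Markov category $\mD$ with conditionals. We work in $\mD_A$ for $A=FV\otimes FV$. Attaching leaves one at a time by (G3), we obtain a state indexed by the vertices of $T$ in which each edge $(u_i,v_i)$ has law $Fe_{s_i}$. Take its tensor product with the generic state $(a,b)$.

By \eqref{test} and \eqref{locality}, running $F\tau_{s_i}$ on $(u_i,v_i,a,b)$ in this state just repeats $a$. By induction, so does running $F\theta$. Since $\theta=\pi_b$, the variables $a$ and $b$ have the same law. These laws are the two projections $FV\otimes FV\to FV$ of $\mD$. The two projections differ in $\mC(\mA)$, on the law of two isolated vertices, so $F$ is not faithful.
\end{proof}

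Let $\Gamma$ be a group generated by $\Sigma$, such that the elements $1$, $s$ and $s^{-1}$, for $s\in\Sigma$, are all distinct. Let $B$ be a finite $\Sigma$-graph. View $B\sqcup(\mathbb N\times\Gamma)$ as the disjoint union of $B$ and of copies of the Cayley graph, with $s$-edges from $\gamma$ to $\gamma s$. Each law $p$ of the system $S(\Gamma,B)$ from Example~\ref{orbits} then has an underlying law $\bar p$ of $\Gr$.

\begin{mylemma}\label{action}
There is a strict gs-monoidal functor $H_B\colon\Sim\to\Ker(S(\Gamma,B))$ such that $(H_Bf)(p)$ depends only on $p$ and $f(\bar p)$, and has underlying law $f(\bar p)$.
\end{mylemma}

\begin{proof}[Proof of Lemma~\ref{action}]
An output which $f(\bar p)$ identifies with an input is placed at the same point as that input. Each new component is placed on a new orbit of its own, either as one point or as a pair $(\gamma,\gamma s)$. The resulting law does not depend on the choices. By the assumption on the generators, its underlying law is $f(\bar p)$.

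Running $H_Bf$ inside a larger law has the same description, because gluing keeps the new orbits away from all earlier variables. So it lifts the result of running $f$ in $\Gr$. After two runs, every output still either repeats an input or belongs to a small component with an orbit of its own. This remains so when some outputs are discarded. Hence $H_B$ preserves composites and tensor products, and it clearly preserves structural kernels.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
1. Take one label. Let $\mA_n$ consist of the graphs without a directed walk of $n$ edges, and put $\mC_n=\mC(\mA_n)$. This category is causal by Remark~\ref{causal}. It is not conditionable, by Lemma~\ref{obstruction} applied to a directed path.

Suppose that a sentence fails in infinitely many $\mC_n$. By \L o\'s's theorem it fails in the ultraproduct $\mC=\prod_n\mC_n/\mU$ for some non-principal ultrafilter $\mU$. It suffices to show that $\mC$ is conditionable. By Theorem~\ref{representation}, we need only separate any given parallel morphisms $f\ne g$ by a functor into some $\Ker(S)$.

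Represent them by simple kernels $f_n$ and $g_n$. For $\mU$-almost all $n$, choose a law $t_n$ with graph $B_n\in\mA_n$ such that $f_n(t_n)\ne g_n(t_n)$. We use the systems $S(\mathbb Z,B_n)$. The \emph{width} of a law in such a system is the largest distance between two of its points on a common orbit, and is zero if no orbit is met. The following properties are immediate from Example~\ref{orbits} and the construction of $H_{B_n}$.
\begin{description}
\item[(W1)] Marginals do not increase width, and the width of the law $r$ in (G3) is at most the sum of the widths of $p$ and $q$.
\item[(W2)] If $p$ has width at most $d\ge1$, then so does $(H_{B_n}h)(p)$ for every simple $h$.
\item[(W3)] If $p$ has width less than $n$, then the graph of $\bar p$ lies in $\mA_n$.
\end{description}

The sorts of $S$ are the objects of $\mC$, each with a chosen representing sequence of lists. For a context $N$, let $N_n$ be the disjoint union of the $n$-th lists of its sorts. A law of $S$ on $N$ is the class modulo $\mU$ of a sequence
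\[
 p_n\in S(\mathbb Z,B_n)(N_n)
\]
\emph{of bounded width}. The sizes of the $N_n$ need not be bounded. Marginals are taken termwise, and an independence statement holds if it holds for almost all $n$. The semigraphoid axioms, (G1), (G2) and uniqueness in (G3) are inherited from the terms. Existence in (G3) follows by gluing termwise, since the widths stay bounded by (W1). Thus $S$ is a gluing system.

For a morphism $h=[h_n]$ between lists of objects of $\mC$, define
\[
 (Hh)[p_n]=[(H_{B_n}h_n)(p_n)] .
\]
The right-hand side has bounded width by (W2). By (W3), the graph of $\bar p_n$ lies in $\mA_n$ for all large $n$. So, by Lemma~\ref{action}, the right-hand side depends only on the classes of the $h_n$ in $\mC_n$, and $H$ is well defined. It is a gs-monoidal functor because all operations are computed termwise.

Finally, each $t_n$ is a law with values in the constants $B_n$, of width zero. The kernels $Hf$ and $Hg$ differ at $[t_n]$, since the underlying laws $f_n(t_n)$ and $g_n(t_n)$ differ. This proves that $\mC$ is conditionable.

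2. Choose a finitely presented group with unsolvable word problem, with generators $g_1,\dots,g_m$. Let $\Gamma$ be its product with $\mathbb Z$, generated by the elements $(g_i,i+1)$ and the generator of $\mathbb Z$. This generating set $\Sigma$ satisfies the assumption of Lemma~\ref{action}. Fix a finite set $R$ of non-empty reduced defining relators, closed under inversion, and add the words $ss^{-1}$ and $s^{-1}s$ to it.

Walks may now traverse an $s$-edge backwards, spelling $s^{-1}$. For a reduced word $w$ of length at least two, let $\mA_w$ consist of the finite graphs in which
\begin{itemize}
\item every walk spelling a word of $R$ is closed;
\item no walk spelling $w$ is closed.
\end{itemize}
A violation is witnessed by the vertices of one walk of bounded length. So $\mA_w$ is given by a computable finite list of forbidden connected induced subgraphs. It contains the small graphs, since their walks of length two are closed, and none of their walks spells a reduced word of length two or more. We claim that $\mC(\mA_w)$ is conditionable if and only if $w\ne1$ in $\Gamma$.

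If $w\ne1$, then all finite induced subgraphs of the Cayley graph lie in $\mA_w$. For $B\in\mA_w$, every law $\bar p$ therefore has its graph in $\mA_w$, and $H_B$ factors through $\mC(\mA_w)$. Two kernels that differ on a law with graph $B$ are separated by $H_B$. So these functors are jointly faithful.

If $w=1$, then $w$ can be turned into the empty word by finitely many insertions and deletions of words of $R$. Let $T$ be a ball in the Cayley graph of the free group on $\Sigma$, of radius at least the length of all the words that occur. Suppose that $T$ has a homomorphism to a graph in $\mA_w$. In that graph, a walk is determined by its start and the word it spells, because of the relators $ss^{-1}$ and $s^{-1}s$. Each of our words spells a walk from the image of the centre, and inserting or deleting a relator does not change its end. So the walk spelling $w$ is closed, a contradiction. Lemma~\ref{obstruction} now shows that $\mC(\mA_w)$ is not conditionable.
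\end{proof}

\begin{myremark}
The obstruction in Lemma~\ref{obstruction} also occurs in measure theory, through the classical failure of gluing on non-measurable sets. Split $Z=[0,1]$ into sets $X$ and $Y$ of outer measure one. The traces of Lebesgue measure give states on $X\otimes Z$ and $Y\otimes Z$ which are concentrated on the diagonals and agree on $Z$. The tests $x=z$ and $y=z$ never both succeed. The proof of the lemma then shows that the category $\mathbf{Stoch}$ of all measurable spaces and Markov kernels is not conditionable, although it is causal~\cite{Fritz}.
\end{myremark}

\section{Conclusions and future work}
\label{secfurther}

For conditional independence and for the embedding of Markov categories, having conditionals amounts to being able to glue joint laws. This gives a complete calculus for independence (Theorem~\ref{completeness}). By Remark~\ref{universal} and Theorem~\ref{mainthm}, the same strength cannot be expressed by finitely many universal axioms about the morphisms of a category. Two directions are left open:
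\begin{itemize}
\item extending the representation theorem to unnormalised morphisms;
\item determining the consequences of axioms stronger than conditionals.
\end{itemize}
\smallskip

\textbf{On weights.} Our results on independence and on axiomatisability apply to weakly Markov categories, but Theorem~\ref{representation} represents only their discardable morphisms. Effects act on laws by reweighting, and this action links the values of a kernel at different laws. A weighted version would have to restrict the kernels accordingly while retaining conditionals.
\smallskip

\textbf{On stronger axioms.} The gluing calculus describes what follows from conditionals alone, and particular models satisfy more. We do not know which implications become valid when one also assumes distribution objects~\cite{FGPR} or infinite products. Nor do we know whether finitely many universal axioms, valid for kernels between standard Borel spaces, can be \emph{sufficient} for conditionability. Theorem~\ref{mainthm} shows that they could not also be necessary.

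\end{document}
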